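\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[text={14.5cm,21cm}]{geometry}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem}
\setlist[enumerate]{label=(\roman*),itemsep=0pt}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{algorithm}[theorem]{Algorithm}
\newcommand{\eps}{\varepsilon}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\Oh}{\mathcal{O}}

\title{Tight Running Times for Scheduling on\\ Unrelated Machines of Few Types in Every Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Scheduling on unrelated machines has an approximation scheme when the machines fall into $K$ types and the jobs use $D$ resources, for constant $K$ and $D$. We determine how much time such a scheme needs: the exponent is essentially $K/\eps^D$.

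We give a $(1+\eps)$-approximation for the makespan with running time $2^{K\log(2K)(c/\eps)^D\log^4(2/\eps)}+\poly(|I|)$, where $c$ is an absolute constant. Machines of the same type may have different speeds. For equal speeds we obtain the same bound for the $D$-dimensional Santa Claus problem. Conversely, for every $\delta>0$, a running time of $2^{(K/\eps^D)^{1-\delta}}\poly(|I|)$ for either objective would refute the almost-exponential time hypothesis. This holds however the three parameters are traded against each other, once $\eps$ is below a constant depending on $\delta$.

The results answer the questions of Jansen and Maack on lower bounds in terms of $K$, on uniform types, and on vector scheduling. They also settle the power of $1/\eps$ in the exponent for vector scheduling on identical machines. This power was known to lie between $D/3$ and $\Oh(D\log\log D)$, and we show that it is $D$.
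\end{abstract}

\section{Introduction}

In $D$-dimensional scheduling on unrelated machines, each of $n$ jobs must be placed on one of $m$ machines. Job $j$ has a vector $p_{ij}\in\mathbb{Q}_{\ge0}^D$ of processing times on machine $i$, or is forbidden there. The load of a machine is the sum of the vectors of its jobs. We want to minimize the \emph{makespan}, which is the largest entry of any load. The classical problem is the case $D=1$, and the general case is also called vector scheduling.

An instance has $K$ \emph{machine types} if every machine $i$ has a type $t_i\in\{1,\dots,K\}$ and $p_{ij}=p_{t_ij}$ depends on the machine only through its type. One may think of a computing center with a few kinds of servers, in which jobs consume processor time, memory and bandwidth. We also consider two variants.

\subparagraph{Uniform Types.} Each machine additionally has a speed $s_i>0$, and $p_{ij}=p_{t_ij}/s_i$. The number of different speeds is not bounded.

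\subparagraph{Santa Claus Problem.} The smallest entry of any load is to be maximized. In this variant no placement is forbidden.

\paragraph{Basic Concepts.}
An approximation scheme finds, for every $\eps>0$, a solution within a factor $1+\eps$ of the optimum. It is a PTAS if it runs in polynomial time for each fixed $\eps$. It is an EPTAS if, moreover, the degree of the polynomial does not depend on $\eps$. We write $|I|$ for the input length, $\one$ for the all-ones vector and $\log$ for the binary logarithm. Vectors are compared entrywise. All constants hidden in $\Oh(\cdot)$ and $\poly(\cdot)$ are absolute.

Our lower bound uses the \emph{almost-exponential time hypothesis} (Almost-ETH, see \cite{APV}). It says that there is no $\gamma>0$ for which 3-SAT with $n$ clauses can be decided in time $2^{\Oh(n^{1-\gamma})}$. We do not use the stronger exponential time hypothesis (ETH).

\paragraph{Related Work.}
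For $D=1$ and an unbounded number of types, Lenstra, Shmoys and Tardos \cite{LST} gave a $2$-approximation and proved that ratios below $3/2$ are NP-hard. Azar, Panigrahi and Vardi \cite{APV} recently showed that, under Almost-ETH, no constant below $2$ is achievable in polynomial time. Better guarantees in polynomial time must then come from structure in the instance.

Bonifaci and Wiese \cite{BW} gave a PTAS for constant $K$ and $D$, and Gehrke et al.\ \cite{GJKS} gave a faster one for $D=1$. The first EPTAS is due to Jansen and Maack \cite{JM}. For $D=1$ they obtain the exponent $\Oh(K\log(K)\,\eps^{-1}\log^4(1/\eps))$ for both objectives, and $\Oh(K\log(K)\,\eps^{-3}\log^5(1/\eps))$ for uniform types. They also give an EPTAS for constant $D$, without optimizing it. They ask what can be ruled out in terms of $K$ and whether the exponent for uniform types can be made linear in $1/\eps$, and they leave the running time in higher dimensions open. Kones and Levin \cite{KL} extended the existence of an EPTAS to further one-dimensional problems.

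For $K=D=1$ the picture is nearly complete. Jansen, Klein and Verschae \cite{JKV} achieve an exponent that is almost linear in $1/\eps$, also with speeds; see \cite{BDJR,U1,U2} for later schemes. Chen, Jansen and Zhang \cite{CJZ} showed that an exponent $(1/\eps)^{1-\delta}$ would give a subexponential algorithm for 3-SAT.

In higher dimensions there has been a large gap even for identical machines. Chekuri and Khanna \cite{CK} gave a PTAS. Bansal, Oosterwijk, Vredeveld and van der Zwaan \cite{BOVZ} gave an EPTAS with exponent $(1/\eps)^{\Oh(D\log\log D)}$, and excluded the exponent $o(\lfloor1/\eps\rfloor^{D/3})$ under ETH.

\paragraph{Results and Methodology.}
We prove upper and lower bounds that match in all three parameters.

\begin{theorem}\label{thm:upper}
There is an absolute constant $c$ such that, for every $\eps\in(0,1]$, the following problems have a deterministic $(1+\eps)$-approximation with running time
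\[2^{K\log(2K)\,(c/\eps)^D\log^4(2/\eps)}+\poly(|I|):\]
\begin{enumerate}
\item makespan minimization in dimension $D$ with $K$ uniform types;
\item the Santa Claus problem in dimension $D$ with $K$ machine types.
\end{enumerate}
\end{theorem}

Like \cite{JM}, the algorithm solves and rounds a mixed integer linear program (MILP), and it treats slow machines fractionally as in \cite{Jan,JM}. The gain comes from the rounding of the input. Each vector is rounded to a lattice whose spacing is proportional to its \emph{average} entry. This leaves only $(\Oh(1)/\eps)^D$ vectors per scale. It also has the effect that two vectors of equal parity add up to a lattice vector of the next scale, with no error. Every machine can therefore be described by very few vectors. For $D=1$, merging by parity was used by Berndt et al.\ \cite{BDJR}. Part (i) is proved in Sections \ref{sec:scheme} and \ref{sec:time}, and part (ii) in Section \ref{sec:santa}.

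\begin{theorem}\label{thm:lower}
Assume Almost-ETH. For every $\delta\in(0,1)$ there is an $\eps_0>0$ with the following property. Let $(K_N,D_N,\eps_N)$, $N=1,2,\dots$, be any parameters that are computable in time polynomial in $N$ and satisfy
\[\eps_N\le\eps_0\qquad\text{and}\qquad K_N/\eps_N^{D_N}=N^{1+o(1)}.\]
Then no algorithm, given $N$ and an instance of dimension $D_N$ with at most $K_N$ machine types, finds a $(1+\eps_N)$-approximation in time $2^{N^{1-\delta}}\poly(|I|)$. This holds for the makespan and for the Santa Claus problem.
\end{theorem}

For fixed $K$ and $D$, including identical machines, the exponent $\eps^{-D+o(1)}$ of Theorem \ref{thm:upper} is therefore optimal. For $D=1$, the product of $K$ and $1/\eps$ in the main result of \cite{JM} is necessary. For instance, it cannot be replaced by their sum.

The reduction, given in Section \ref{sec:lower}, embeds a cubic graph into the job sizes. Following the idea of Chen et al.\ \cite{CJZ}, it changes the name of an edge one digit at a time. We route the names through a Bene\v{s} network \cite{Ben}, store some of their digits in the machine types, and spread the others over the $D$ dimensions. The vertices are named by Behrend's construction \cite{Beh}, which has been used for related lower bounds \cite{ABHS,CTV}.

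\section{The Approximation Scheme}\label{sec:scheme}

We consider the makespan with uniform types. It suffices to achieve the ratio $1+\Oh(\eps)$ when $1/\eps\ge16$ is a power of two. We assume that each type has a machine and each job is allowed somewhere. Jobs with a zero vector on some type are placed there and removed.

We use dual approximation \cite{HS}. For $U=\sum_j\min_i\|p_{ij}\|_\infty$, the optimum lies in $[U/n,U]$. We try $\Oh(\eps^{-1}\log(2n))$ geometrically spaced targets and scale the current target to $1$. It remains to find a schedule of makespan $1+\Oh(\eps)$ whenever one of makespan at most $1$ exists.

\begin{algorithm}\
\begin{enumerate}
\item Round the job vectors and the speeds.
\item Solve the MILP below. If it is infeasible, reject the target.
\item Round the variables of the slow machines up, adding auxiliary machines.
\item Round the job assignment.
\item Move the jobs of each auxiliary machine to a fastest machine of its type.
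\end{enumerate}
\end{algorithm}

\paragraph{Simplification of the Input.}
In this section loads are sums of the vectors $p_{tj}$, before division by the speed. Let
\[A=\{a\in\ZZ_{\ge0}^D: D/\eps\le\|a\|_1\le 3D/\eps\},\qquad u_\ell=\eps2^\ell/D\quad(\ell\in\ZZ).\]
A \emph{size} is a pair $\sigma=(\ell,a)\in\ZZ\times A$. It has \emph{level} $\ell$ and stands for the vector $v(\sigma)=u_\ell a$. We have
\begin{equation}\label{eq:sizes}
2^\ell\le\|v(\sigma)\|_1\le3\cdot2^\ell,\qquad |A|\le\binom{3D/\eps+D}{D}\le(11/\eps)^D.
\end{equation}
To round a vector $p\ne0$, take $\ell$ with $2^\ell<\|p\|_1\le2^{\ell+1}$ and let $a=\lceil p/u_\ell\rceil$ entrywise. Then $a\in A$. Let $S_{tj}$ be the set consisting of the size obtained from $p_{tj}$, or the empty set if $j$ is forbidden on type $t$. Section \ref{sec:santa} will use larger sets $S_{tj}$.

The \emph{capacity} $\kappa_i$ of machine $i$ is the smallest power of $1+\eps$ that is at least $(1+\eps)s_i$.

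\begin{lemma}\label{lem:input}
If some vectors sum to at most $s\one$, their rounded versions sum to at most $(1+\eps)s\one$.
\end{lemma}
\begin{proof}
Each entry of a vector $p$ grows by at most $u_\ell\le\eps\|p\|_1/D$, and the norms $\|p\|_1$ sum to at most $Ds$.
\end{proof}

A \emph{group} $g$ consists of all machines with a given type and a given capacity $\kappa_g$. Let $m_g$ be their number. The \emph{height} of the group is the integer $h$ with $2^h\le\kappa_g<2^{h+1}$. A size of level $\ell$ is
\[\text{\emph{small} for $h$ if }2^\ell<\eps2^h,\qquad\text{\emph{big} for $h$ if }\eps2^h\le2^\ell\le2D\cdot2^h.\]
By \eqref{eq:sizes}, sizes of higher levels do not fit on a machine of the group, and small sizes have $\|v(\sigma)\|_1\le2\eps\kappa_g$. The number of big levels is $L=\lfloor\log(2D/\eps)\rfloor+1$.

A \emph{configuration} for $g$ is a multiset $C$ of sizes that are big for $h$, with total vector $v(C)\le\kappa_g\one$. We write $C_\sigma$ for the multiplicity of $\sigma$. The \emph{gap} of $C$ is the pair $(h,\rho)$, where $\rho$ is $\kappa_g\one-v(C)$ with every entry rounded up to a multiple of $\eps2^h$. There are at most $(3/\eps)^D$ gaps for each height. Thus the number of big sizes and gaps for one height is at most
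\[\Lambda=(L+1)(11/\eps)^D.\]

Let $\kappa^*_t$ be the largest capacity of type $t$. A group of type $t$ is \emph{slow} if $\kappa_g\le\eps^2\kappa_t^*/\Lambda$, and \emph{fast} otherwise.

\paragraph{Merging.}
Two sizes $\sigma=(\ell,a)$ and $\sigma'=(\ell,a')$ can be \emph{merged} if $a\equiv a'\pmod 2$ entrywise. The result is $\sigma\oplus\sigma'=(\ell+1,(a+a')/2)$. This is again a size, and
\[v(\sigma\oplus\sigma')=v(\sigma)+v(\sigma').\]
If two members of a configuration are merged, the result still fits on the machine and is therefore big. So we get a configuration with the same total vector and the same gap. A configuration is \emph{reduced} if no two of its members can be merged. It then has at most one member for each level and parity vector. In particular, it is a set of at most $2^DL$ sizes.

For a merge $\mu$ of $\sigma$ and $\sigma'$, let $\Delta_\mu=e_\sigma+e_{\sigma'}-e_{\sigma\oplus\sigma'}$, where $e_\sigma$ is the unit vector of $\sigma$. This vector describes the effect of undoing the merge.

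\paragraph{MILP.}
A big job will occupy a slot of its size, and a small job will be placed in a gap. All variables are nonnegative.
\begin{itemize}
\item $z_{g,C}$ counts the machines of group $g$ with configuration $C$. For fast groups only reduced configurations are used, and the variable is integral. For slow groups all configurations are used, and the variable is fractional.
\item $y_{t,\mu}$ is integral and counts the merges $\mu$ on type $t$. It exists if each of the three sizes of $\mu$ is big for some fast group of type $t$.
\item $x_{j,t,\sigma}$ is fractional and puts job $j$ into a slot of size $\sigma$ on type $t$. It exists if $\sigma\in S_{tj}$ is big for some group of type $t$.
\item $x_{j,t,\sigma,\gamma}$ is fractional and puts job $j$ into a gap $\gamma=(h,\rho)$ on type $t$. It exists if $h$ is a height occurring in type $t$ and $\sigma\in S_{tj}$ is small for $h$.
\end{itemize}
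The numbers of slots and gaps on type $t$ are the linear expressions
\[k_{t,\sigma}=\sum_{g\text{ of type }t}\sum_C C_\sigma z_{g,C}+\sum_\mu(\Delta_\mu)_\sigma\, y_{t,\mu},\qquad
n_{t,\gamma}=\sum_{g\text{ of type }t}\ \sum_{C\text{ with gap }\gamma}z_{g,C}.\]
The constraints are:
\begin{align}
\sum_Cz_{g,C}&=m_g&&\text{for all }g,\label{eq:mach}\\
\sum_{t,\sigma}x_{j,t,\sigma}+\sum_{t,\sigma,\gamma}x_{j,t,\sigma,\gamma}&=1&&\text{for all }j,\label{eq:job}\\
\sum_jx_{j,t,\sigma}&\le k_{t,\sigma}&&\text{for all }t,\sigma,\label{eq:slot}\\
\sum_{j,\sigma}v(\sigma)\,x_{j,t,\sigma,\gamma}&\le n_{t,\gamma}\,\rho&&\text{for all }t\text{ and }\gamma=(h,\rho).\label{eq:gap}
\end{align}
Constraint \eqref{eq:slot} is imposed for every size that is big for some group of type $t$, even if its left side is empty. Hence $k_{t,\sigma}\ge0$.

\begin{lemma}\label{lem:feasible}
If there is a schedule of makespan at most $1$, the MILP is feasible.
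\end{lemma}
\begin{proof}
By Lemma \ref{lem:input}, the rounded load of machine $i$ is at most $\kappa_i\one$. Its big jobs form a configuration, and its small jobs fit into the gap of this configuration. On each fast machine, merge until the configuration is reduced. Let $z$ count the final configurations, let $y$ count the merges, and let $x$ record the placements. Then $k_{t,\sigma}$ is the number of big jobs of size $\sigma$ on type $t$, and all constraints hold.
\end{proof}

\paragraph{Rounding.}
The next lemma is a variant of the counting argument of Beck and Fiala \cite{BF} and Karp et al.\ \cite{Karp}. Iterated rounding was applied to few machine types in \cite{BW}.

\begin{lemma}\label{lem:round}
Consider variables $x_e\in[0,1]$. Each belongs to one job, and also either to one slot class or to one machine. A variable of machine $i$ carries a vector $v_e\ge0$ with $\|v_e\|_1\le\beta_i$, where $\beta_i>0$. Suppose that the variables of each job sum to $1$, and those of each slot class sum to at most its integral capacity.

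Then a $0/1$ vector satisfying the same constraints can be found in polynomial time, such that full slot classes remain full and every entry of $\sum_{e\text{ of machine }i}v_ex_e$ changes by at most $2\beta_i$.
\end{lemma}
\begin{proof}
Let $F\neq\emptyset$ be the current set of fractional variables. Call a pair $(i,d)$ of a machine and a dimension \emph{active} if the entries $v_e^{(d)}$, over the variables $e\in F$ of machine $i$, sum to more than $2\beta_i$. We look for a nonzero change of the variables in $F$ that preserves
\begin{itemize}
\item the sum of each job with a variable in $F$,
\item the sum of each full slot class with a variable in $F$, and
\item the load of each active pair.
\end{itemize}

Let every variable in $F$ pay $1/2$ to its job. In addition it pays $1/2$ to its slot class, or $v_e^{(d)}/(2\beta_i)$ to each pair $(i,d)$ of its machine. It pays at most $1$ in total. Each listed job or slot class has an integral sum, so it has at least two variables in $F$ and receives at least $1$. Each active pair receives more than $1$.

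Thus there are at most $|F|$ equations. If there are exactly $|F|$, no pair is active and all variables in $F$ belong to full slot classes. In that case the job equations and the slot equations have the same sum, so they are dependent. A nonzero change therefore always exists.

We follow it until another variable becomes integral or another slot class becomes full, and repeat. Integral variables are never changed and full classes stay full, so there are polynomially many steps. The load of a pair is constant while the pair is active. Afterwards it changes by at most $2\beta_i$ in total.
\end{proof}

\paragraph{Analysis.}
It remains to turn a solution of the MILP into a schedule.

\begin{lemma}\label{lem:schedule}
From a solution of the MILP, a schedule of makespan at most $(1+5\eps)(1+2\eps)(1+\eps)^2$ can be computed in time polynomial in $|I|$ and the size of the MILP.
\end{lemma}
\begin{proof}
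The variables of a slow group $g$ contribute to at most $\Lambda$ of the numbers $k_{t,\sigma}$ and $n_{t,\gamma}$. Replace them by a basic nonnegative solution with the same contributions. It has at most $\Lambda$ nonzero entries. Their sum is still $m_g$, because every configuration has exactly one gap. Round these entries up, and add at most $\Lambda$ auxiliary machines to the group so that \eqref{eq:mach} holds again. The other constraints remain valid, and $z$ is now integral.

Give every machine a configuration according to $z$, with one slot for each member. Then go through the levels from top to bottom. For every merge $\mu$ whose result $\sigma\oplus\sigma'$ has the current level, split $y_{t,\mu}$ slots of this size on type $t$, each into slots of sizes $\sigma$ and $\sigma'$. Enough slots are present because $k_{t,\sigma\oplus\sigma'}\ge0$. Splitting does not change any load, and it leaves exactly $k_{t,\sigma}$ slots of each size $\sigma$ on type $t$.

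Distribute each variable $x_{j,t,\sigma,\gamma}$ evenly over the $n_{t,\gamma}$ machines of type $t$ with gap $\gamma$. If there are no such machines, the variable is zero by \eqref{eq:gap}. The slots and the fractional small jobs now give machine $i$ a load of at most $v(C)+\rho\le(1+\eps)\kappa_i\one$. Apply Lemma \ref{lem:round} with the slot classes $(t,\sigma)$ and $\beta_i=2\eps\kappa_i$. This yields a schedule in which the load of machine $i$ is at most $(1+5\eps)\kappa_i\one$.

The capacities of the slow groups of type $t$ are distinct powers of $1+\eps$. Hence the auxiliary machines of this type have total capacity at most
\[\Lambda\cdot\frac{\eps^2\kappa_t^*}{\Lambda}\cdot\frac{1+\eps}{\eps}\le2\eps\kappa_t^*.\]
Move all their jobs to a machine of type $t$ and capacity $\kappa_t^*$. The claim follows from $\kappa_i\le(1+\eps)^2s_i$.
\end{proof}

\section{The Running Time}\label{sec:time}

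We solve the MILP by guessing which integral variables are nonzero, as in \cite{Jan,JM}. This uses two known results.

\begin{theorem}[Lenstra \cite{Len}, Kannan \cite{Kan}]\label{thm:lk}
A MILP with $q$ integral variables and encoding length $b$ can be solved in time $q^{\Oh(q)}\poly(b)$.
\end{theorem}

\begin{theorem}[Eisenbrand and Shmonin \cite{ES}]\label{thm:es}
Let $X\subset\ZZ^R$ be a finite set of vectors with entries of absolute value at most $M$. Every nonnegative integer combination of $X$ is a nonnegative integer combination of at most $2R\log(4RM)$ vectors of $X$.
\end{theorem}

\paragraph{Proof of Theorem \ref{thm:upper}(i).}
Put $\lambda=\log(2/\eps)$ and fix a type $t$. Its fast groups lie in a range of at most $W=\lceil\log(\Lambda/\eps^2)\rceil+2$ consecutive heights. Each height has at most $1/\eps$ groups, because $(1+\eps)^{1/\eps}\ge2$.

The integral variables of type $t$ enter the MILP only through their contributions to
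\begin{itemize}
\item at most $(W+L)|A|$ numbers $k_{t,\sigma}$,
\item at most $W(3/\eps)^D$ numbers $n_{t,\gamma}$, and
\item at most $W/\eps$ equations \eqref{eq:mach}.
\end{itemize}
These are at most $R=(3W+L)(11/\eps)^D$ integer linear forms. Their coefficients have absolute value at most $2$. By Theorem \ref{thm:es}, a feasible MILP has a solution with at most $2R\log(8R)$ nonzero integral variables per type.

Type $t$ has at most $R^2$ merges and at most $R$ fast groups. Each group has at most $(R+1)^{2^DL}$ reduced configurations. The number of possible supports, over all types together, is therefore
\[2^{\Oh(K\cdot R\log R\cdot2^DL\log R)}.\]
For each support we set the other integral variables to zero and apply Theorem \ref{thm:lk} with $q=\Oh(KR\log R)$. Here
\[q^{\Oh(q)}=2^{\Oh(K\log(2K)R\log^2R)}.\]
A size occurs at most $2D/\eps$ times in a configuration, so a slow group has at most $(2D/\eps+1)^\Lambda$ configurations. The encoding length of the MILP is thus $2^{\Oh(\Lambda L)}\poly(|I|)$.

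Each of $L$, $W$ and $\log R$ is $\Oh(D\lambda)$. Altogether the running time is $f\cdot\poly(|I|)$ with
\[\log f=\Oh\bigl(K\log(2K)\,D^4(22/\eps)^D\lambda^4\bigr).\]
Finally, $f\cdot\poly(|I|)\le f^2+\poly(|I|)^2$. The factor $D^4$ and the rescaling of $\eps$ by a constant are absorbed by $c^D$. Together with Lemmas \ref{lem:feasible} and \ref{lem:schedule}, this proves the claim.\qed

\section{The Santa Claus Problem}\label{sec:santa}

For the Santa Claus problem, Lemma \ref{lem:input} cannot be used directly. An optimal load may be huge in one dimension and barely sufficient in another. We deal with this by allowing every job to stand in for any smaller vector.

\paragraph{Preliminaries.}
If the optimum is positive, it lies between the smallest positive entry of the input and the sum of all entries. We try geometrically spaced targets in this range, scale the current target to $1$, and return the best schedule found, or any schedule if all targets are rejected.

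Every machine gets the capacity $\kappa=1+\eps$. Each type is then a single fast group of height $0$. Let
\[S_{tj}=\bigl\{\sigma=(\ell,a)\in\ZZ\times A:\ \eps/(2n)\le2^\ell\le D,\ \ v(\sigma)\le p_{tj}+u_\ell\one\bigr\}.\]

\paragraph{MILP.}
We make three changes. Every job gets one more variable in \eqref{eq:job}, which stands for discarding it. Constraint \eqref{eq:slot} becomes an equation. In addition to \eqref{eq:gap} we require
\begin{equation}\label{eq:cover}
\sum_{j,\sigma}v(\sigma)\,x_{j,t,\sigma,\gamma}\ge n_{t,\gamma}(\rho-3\eps\one).
\end{equation}

Suppose that some schedule gives every machine a load of at least $\one$. Decrease the entries of the job vectors until every load is exactly $\one$. Discard the jobs whose remaining vector has $1$-norm at most $\eps/n$, and round the other vectors as in Section \ref{sec:scheme}. The resulting sizes belong to the sets $S_{tj}$. By Lemma \ref{lem:input}, every rounded load lies between $(1-\eps)\one$ and $\kappa\one$.

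On a machine with configuration $C$, the small jobs therefore sum to at most $\rho$ and to at least $(1-\eps)\one-v(C)\ge\rho-3\eps\one$. The proof of Lemma \ref{lem:feasible} shows that the new MILP is feasible. Its integral variables enter through the same linear forms as before, so it is solved within the time bound of Section \ref{sec:time}.

\paragraph{Rounding.}
We proceed as in Lemma \ref{lem:schedule}, and treat the discarded jobs as one slot class of capacity $n$. No auxiliary machines arise. All real slots are filled, because full classes remain full. By \eqref{eq:gap}, \eqref{eq:cover} and Lemma \ref{lem:round}, every entry of every rounded load lies between $\kappa-3\eps-4\eps\kappa\ge1-8\eps$ and $(1+5\eps)\kappa\le2$.

A job used with size $\sigma=(\ell,a)$ falls short of $v(\sigma)$ by at most $u_\ell\le\eps\|v(\sigma)\|_1/D$ in each entry. On one machine these errors add up to at most $2\eps$. Every true load is thus at least $(1-10\eps)\one$. The discarded jobs are placed arbitrarily. This proves Theorem \ref{thm:upper}(ii).

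\section{The Lower Bound}\label{sec:lower}

Theorem \ref{thm:lower} will follow from the next reduction, which is unconditional. In this section $n$ denotes the number of clauses.

\begin{theorem}\label{thm:reduction}
There is an absolute constant $c_0\ge2$ with the following property. Let a 3-CNF formula with $n\ge2$ clauses be given, together with parameters $K$, $D$ and $\eps\le1/c_0$ such that
\[K(c_0\eps)^{-D}\ge n\,2^{c_0\sqrt{\log n}}.\]
In time polynomial in $D$ and the input length, one can construct an integer $T<1/\eps$ and an instance of dimension $D$ with at most $K$ machine types such that:
\begin{enumerate}
\item each job has one positive integer vector, which is the same on all types where the job is allowed;
\item these vectors sum to $mT\one$, where $m$ is the number of machines;
\item a schedule of makespan at most $T$ exists if and only if the formula is satisfiable.
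\end{enumerate}
\end{theorem}

\paragraph{Orientations.}
Consider a multigraph with edge weights $w_e$ and vertex demands $b_v$. An orientation is \emph{exact} if the edges pointing to $v$ have total weight $b_v$, for every vertex $v$.

\begin{lemma}\label{lem:orient}
From the formula one can compute, in polynomial time, a cubic bipartite multigraph $G$ with $\nu=\Oh(n)$ vertices, weights in $\{1,2\}$ and demands in $\{2,4\}$. It has an exact orientation if and only if the formula is satisfiable. Moreover, $\nu\ge8$, $\sum_ew_e=\sum_vb_v$, and every component contains a vertex of demand $4$.
\end{lemma}
\begin{proof}
We first pass to one-in-three satisfiability without negations \cite{Sch}. Let $E(\cdot,\cdot,\cdot)$ say that exactly one argument is true. Replace each clause $\ell_1\vee\ell_2\vee\ell_3$ by
\[E(\neg\ell_1,u_1,u_2),\quad E(u_2,\ell_2,u_3),\quad E(u_3,u_4,\neg\ell_3),\]
with new variables $u_1,\dots,u_4$. Replace each negation $\neg x$ by a new variable $\bar x$ subject to $E(x,\bar x,z)$, where $z$ is forced to be false by $E(z,z,z')$. This gives $\Oh(n)$ constraints.

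For a variable with $k\ge1$ occurrences, create a cycle with $2k$ vertices of demand $2$ and edges of weight $1$. Assign one odd and one even vertex of the cycle to each occurrence. For each constraint, create one vertex of demand $2$ and one of demand $4$. Join the first to the odd vertices of its three occurrences and the second to the even ones, by edges of weight $2$. The graph is cubic and bipartite. Weights and demands both sum to $18$ per constraint.

A cycle vertex must receive either its two cycle edges or its third edge. So on each cycle, either the odd vertices receive all cycle edges, which we read as true, or the even vertices do. The two vertices of a constraint then receive twice the number of its true occurrences and twice the number of its false occurrences, respectively. Their demands are met exactly if the constraint holds.
\end{proof}

If $K\ge\nu$, the reduction is immediate. Every vertex becomes a machine of its own type. Every edge becomes a job $w_e\one$ that is allowed on its endpoints. Every vertex of demand $2$ gets a private job $2\cdot\one$, and $T=4$. From now on let $K<\nu$.

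\paragraph{Routing.}
We subdivide $G$ and name the edges by words, so that adjacency can be tested by addition. We need the classical fact behind Bene\v{s} networks \cite{Ben}.

\begin{lemma}\label{lem:benes}
Let $\Sigma$ be a finite alphabet. Every permutation $\pi$ of $\Sigma^r$ is a composition of $2r-1$ permutations that change only the positions $1,2,\dots,r,\dots,2,1$, respectively. They can be computed in time polynomial in $r|\Sigma|^r$.
\end{lemma}
\begin{proof}
The case $r=1$ is trivial. For $r>1$, form a bipartite multigraph on two copies of $\Sigma^{r-1}$. For each word $y$, add an edge from the last $r-1$ symbols of $y$ to the last $r-1$ symbols of $\pi(y)$. This multigraph is $|\Sigma|$-regular, so it has a proper edge coloring with colors in $\Sigma$.

First overwrite position $1$ of each word with its color. For each color, the required change of the other positions is now a permutation of $\Sigma^{r-1}$, and we apply induction to it. Finally overwrite position $1$ with the first symbol of $\pi(y)$.
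\end{proof}

Set
\[g=\bigl\lceil\sqrt{\log\nu}\,\bigr\rceil\ge2,\qquad B=2^{g+1},\qquad r=g+4,\qquad\Sigma=\{0,\dots,B-1\}.\]
The points of $\{0,\dots,B/2-1\}^r$ have at most $r(B/2)^2$ different Euclidean norms. Hence at least $(B/2)^{r-2}/r\ge2^{g^2}\ge\nu$ of them lie on a common sphere \cite{Beh}. Give the vertices $v$ of $G$ distinct points $x_v$ of this sphere.

Color the edges of $G$ properly with the colors $1,2,3$, and define
\[\psi_1(v)=\psi_2(v)=x_v,\qquad\psi_3(v)=(B-2)\one-2x_v.\]
These are words in $\Sigma^r$, and they sum to $(B-2)\one$ for every $v$.

Fix a color $\chi$, and write its edges as $e=uv$ with $u$ on the left side of $G$. The map $\psi_\chi(u)\mapsto\psi_\chi(v)$ is injective. Extend it to a permutation of $\Sigma^r$ and apply Lemma \ref{lem:benes}. For each edge $e$ this gives words
\[\psi_\chi(u)=y_0,\ y_1,\ \dots,\ y_{2r-1}=\psi_\chi(v).\]
For every $i$, the word $y_i$ determines $e$ among the edges of its color. Let $z_i$ be the symbol of $y_i$ in the position changed by step $i$. Replace $e$ by a path with edges $f_0,\dots,f_{4r-2}$, which carry the following words of length $r+1$:
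\[(y_0,z_1),\ (y_1,z_1),\ (y_1,z_2),\ (y_2,z_2),\ \dots,\ (y_{2r-1},z_{2r-1}),\ (y_{2r-1},0).\]
The \emph{label} $\omega(f_i)\in\ZZ^{r+1}$ is $(-1)^i$ times the word of $f_i$. All edges of the path get the weight $w_e$, and all its inner vertices get the demand $w_e$.

Call the resulting graph $H$. It has an exact orientation if and only if $G$ has one, and its weights and demands still have equal sums.

The \emph{layer} of an original vertex is its side in $G$. The layer of the $i$-th inner vertex of a path of color $\chi$ is $(\chi,i)$. The \emph{role} of the edge $f_i$ on the path for $e=uv$ is $(\chi,i,w_e,b_u,b_v)$. There are at most $12r$ layers and at most $96r$ roles. The edges at a vertex have distinct roles. The endpoints of an edge lie in different layers, and the role of the edge determines their layers and their demands.

The two words at an inner vertex agree outside one position, which depends only on the layer. We call it the \emph{free} position. The \emph{address} of the inner vertex is either of the two words with the free position set to $0$. The address of an original vertex $v$ is $(x_v,0)$.

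Vertices in the same layer have distinct addresses. Indeed, if the free position is $r+1$, the address contains a word $y_i$. Otherwise it contains $y_i$ except for one symbol, and this symbol is the last entry $z_i$.

\begin{lemma}\label{lem:identify}
Let $0\le k\le r$. Let $v$ be a vertex of $H$ with edges $e_1,\dots,e_q$. For each $i$, let $e_i'$ be an edge with the role of $e_i$, and let $v_i$ be its endpoint in the layer of $v$. Suppose that
\begin{enumerate}
\item the addresses of $v_1,\dots,v_q$ agree in the positions $1,\dots,k$, and
\item $\sum_i\omega(e_i')$ and $\sum_i\omega(e_i)$ agree in the positions $k+1,\dots,r+1$.
\end{enumerate}
Then $v_1=\dots=v_q$.
\end{lemma}
\begin{proof}
Let $v$ be an inner vertex. Then $\omega(e_1)+\omega(e_2)$ vanishes outside the free position. By (ii), the words of $e_1'$ and $e_2'$ agree in all positions beyond $k$ other than the free one. With (i), the addresses of $v_1$ and $v_2$ are equal, and so $v_1=v_2$.

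Let $v$ be an original vertex, and number its edges by their colors. Then (ii) gives $x_{v_1}+x_{v_2}=2x_{v_3}$ in the positions $k+1,\dots,r$. By (i), the equation also holds in the other positions. The midpoint of two distinct points of a sphere is not on the sphere, so the three points coincide.
\end{proof}

\paragraph{The Instance.}
Let $k\ge0$ be the largest integer with $12rB^k\le K$, or $k=0$ if there is none. Since $K<\nu\le B^r$, we have $k<r$. In either case $12rB^{k+1}>K$.

If $k\ge1$, the \emph{type} of a vertex of $H$ consists of its layer and the first $k$ symbols of its address. If $k=0$, all vertices have the same type. There are at most $K$ types. We create one machine for each vertex, with the type of that vertex.

The \emph{code} of an edge $f$ is the integer vector consisting of a leading $0$, the indicator vector of the role of $f$, and the positions $k+1,\dots,r+1$ of $\omega(f)$. Give the leading position and the role positions the radix $8$, and the label positions the radix $6B$. Let $a(f)$ be the value of the code in this mixed radix system: each entry is multiplied by the product of the radices before it, and the results are added. We will use the following fact, which is seen by looking at the first nonzero entry modulo its radix.
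\begin{quote}
$(*)$ If every entry of an integer vector is smaller in absolute value than its radix, and the vector has value $0$, then it is the zero vector.
\end{quote}
We have $|a(f)|<M$, where $M$ is the product of all radices. By the choice of $k$,
\[M\le8^{1+96r}(6B)^{r+1-k}\le 2^{\Oh(r)}B^{r+2}/K\le n\,2^{\Oh(\sqrt{\log n})}/K.\]

Set $P=\lfloor1/(161\eps)\rfloor$, $Q=20P$ and $T=8Q<1/\eps$. If $c_0$ is large enough, the assumptions of the theorem give $P\ge2$ and $P^D\ge(c_0\eps)^{-D}\ge M$. Writing $|a(f)|$ in base $P$, we find a vector $\alpha(f)\in\ZZ^D$ with
\begin{equation}\label{eq:digits}
\|\alpha(f)\|_\infty<P,\qquad\sum_{d=1}^D\alpha(f)_d\,P^{d-1}=a(f).
\end{equation}
Let $\mathbf u=(1,0,\dots,0)\in\ZZ^D$. There are two kinds of jobs.
\begin{itemize}
\item Every edge $f$ of $H$ has two \emph{edge jobs} $f^0$ and $f^1$. They are allowed on the types of the endpoints of $f$. The vector of $f^\phi$ is $Q\one+\alpha(f)+\phi w_f\mathbf u$.
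\item Every vertex $v$ of $H$ has a \emph{vertex job}, which is allowed only on the type of $v$. Its vector is $(8-\deg v)Q\one-\sum_{f\ni v}\alpha(f)-b_v\mathbf u$.
\end{itemize}
The entries of an edge job differ from $Q$ by at most $2P$. Those of a vertex job differ from $(8-\deg v)Q$ by at most $4P$. So all entries are positive. Since weights and demands have equal sums, all vectors together sum to $mT\one$. Since $B^r\le\poly(n)$, the construction takes polynomial time.

\paragraph{Proof of Theorem \ref{thm:reduction}.}
It remains to show (iii). Given an exact orientation of $H$, put each vertex job on the machine of its vertex, $f^1$ on the machine of the head of $f$, and $f^0$ on the machine of its tail. Every load is $T\one$.

Conversely, consider a schedule of makespan at most $T$. By (ii), every load is exactly $T\one$. Two vertex jobs together have entries of at least $10Q-8P>T$. Hence every machine holds exactly one vertex job. The job of $v$ and $\deg v+1$ edge jobs together have entries of at least $9Q-12P>T$. There are $\sum_v\deg v$ edge jobs, so the job of $v$ shares its machine with exactly $\deg v$ of them.

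Fix $v$, and let $e_1,\dots,e_q$ be its edges. Let the edge jobs on the machine holding its vertex job belong to the edges $e_1',\dots,e_q'$ and have the superscripts $\phi_1,\dots,\phi_q$. Since the load is $T\one$, equation \eqref{eq:digits} gives
\[\sum_ia(e_i')-\sum_ia(e_i)+\Bigl(\sum_i\phi_iw_{e_i'}-b_v\Bigr)=0.\]
Regard the term in parentheses as the leading entry of the difference of the summed codes. It has absolute value at most $6$. The role entries of this difference have absolute value at most $3$, and the label entries less than $6B$. By $(*)$, all entries are zero.

Thus $\sum_i\phi_iw_{e_i'}=b_v$. After renumbering, $e_i'$ has the role of $e_i$, and condition (ii) of Lemma \ref{lem:identify} holds. Condition (i) of that lemma is empty for $k=0$. For $k\ge1$ it holds because the machine has the type of $v$, so each $e_i'$ has an endpoint of this type. By the lemma, $e_1',\dots,e_q'$ are precisely the edges of one vertex $v'$ in the layer of $v$. Their roles show that $b_{v'}=b_v$. We say that the machine \emph{represents} $v'$.

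Let $\mu(v)$ be the number of machines that represent $v$. Counting the two jobs of an edge $uv$ gives $\mu(u)+\mu(v)=2$. A vertex of demand $4$ has $\mu\le1$, because its edges have total weight only $6$. The number of machines representing such vertices equals the number of their vertex jobs. Hence each of them has $\mu=1$. Every component contains such a vertex, and so $\mu=1$ everywhere.

Orient each edge $f$ towards the endpoint represented by the machine of $f^1$. This orientation is exact, and Lemma \ref{lem:orient} completes the proof.\qed

\paragraph{Proof of Theorem \ref{thm:lower}.}
Let $\eps_0=c_0^{-2/\delta}$. Given a formula with $n$ clauses, let $N=\lceil n^{1+\delta}\rceil$ and $(K,D,\eps)=(K_N,D_N,\eps_N)$. Then $D=\Oh(\log N)$ and $c_0\le\eps^{-\delta/2}$. Therefore
\[K(c_0\eps)^{-D}\ge(K/\eps^D)^{1-\delta/2}=n^{1+\delta(1-\delta)/2+o(1)},\]
and Theorem \ref{thm:reduction} applies for all large $n$.

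The loads are integral and $\eps T<1$. A $(1+\eps)$-approximation of the makespan thus decides whether the formula is satisfiable. It would do so in time $2^{\Oh(n^{1-\delta^2})}$, which contradicts Almost-ETH.

For the Santa Claus problem, give each job the zero vector on the types where it was forbidden. By (i) and (ii) of Theorem \ref{thm:reduction}, all loads are at least $T\one$ if and only if all placements are allowed ones and all loads equal $T\one$. So the optimum is $T$ if the formula is satisfiable, and at most $T-1$ otherwise. The same argument applies.\qed

\section{Conclusion}

Under Almost-ETH, the exponent of an approximation scheme for $K$ machine types in dimension $D$ is $K/\eps^D$, up to a factor $2^{\Oh(D)}$ and factors of lower order. For the makespan, allowing arbitrary speeds within the types does not change this. Several questions remain open.

\paragraph{Lower Order Terms.}
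The algorithm loses polylogarithmic factors, and the reduction loses a factor $2^{\Oh(\sqrt{\log n})}$. For constant $\eps$ and growing $D$, the factor $2^{\Oh(D)}$ between the two bounds also matters.

\paragraph{Santa Claus with Speeds.}
Section \ref{sec:santa} needs equal speeds within a type. Our treatment of slow machines has no direct counterpart for that objective, because every slow machine must itself be covered.

\paragraph{Many Types.}
Our results do not improve the ratio for an unbounded number of types. In particular, they leave open whether a constant ratio below $2$ can be achieved in quasi-polynomial time.

\end{document}
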